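\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Ol}{\Omega_{1}}
\newcommand{\Or}{\Omega_{2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of Regularity for a Local-Nonlocal Transmission Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kriventsov's regularity theorem for a stationary
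quasigeostrophic equation whose diffusion is local on one side of an
interface and nonlocal on the other. The two sides can be treated one after
the other. The local side is a perturbed Neumann problem, to which De
Giorgi's classical theorem applies. The nonlocal side needs a single growth
lemma, whose gain is inversely proportional to the size of the drift. This
is just enough to reach the critical nonlinearity. One barrier then gives
the H\"older exponent explicitly. The original theorem also asserts
uniqueness, and we show by an example that this assertion is false.
\end{abstract}

\tableofcontents

\section{Introduction}

The surface quasigeostrophic equation governs the temperature of a rotating
atmosphere at its lower boundary. When a coastline $\Gamma$ divides that
boundary into water $\Ol$ and land $\Or$, friction acts differently on the
two parts. Kriventsov \cite{K} modeled this with a Laplacian on $\Ol$ and a
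half-Laplacian on $\Or$. Writing $\delta u=u(x)-u(y)$, his stationary
problem asks that, for all $\zeta\in C_c^\infty(\Rn)$,
\begin{equation}\label{eq:model}
\int_{\Ol}\langle\nabla u,\nabla\zeta\rangle
+\Big(\iint_{\Or\times\Or}+\,\nu\iint_{\Or\times\Ol}\Big)
\frac{\delta u\,\delta\zeta}{|x-y|^{n+1}}
=\int f\zeta+u\langle\bb,\nabla\zeta\rangle .
\end{equation}
Here $\nu>0$ and $\bb=Tu$, where $T=G\nabla(-\triangle)^{-1/2}$ and $G$ is
a skew-symmetric matrix. In the physical case $n=2$ and $G$ is a rotation.
Without an interface, regularity for the critical equation is due to
\cite{CV,KNV}; see \cite{NNSW} for local estimates with measurable kernels.
Later work on coupled energies, such as \cite{ABR,BC}, concerns
well-posedness, Sobolev regularity and discretization. We know of no proof
of the H\"older estimates below other than that of \cite{K}.

Our first result is the existence and regularity statement of
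\cite[Theorem 1.1]{K}. Let $\nn$ be the unit normal pointing into $\Or$,
and let $c_n=\int_{\RR^{n-1}}(1+|y|^2)^{-(n+1)/2}dy$.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $\Gamma$ be uniformly $C^{1,1}$ and satisfy Condition
\ref{cond}, and let $f\in C_c^\infty(\Rn)$. Then \eqref{eq:model} has a
global admissible solution (Definition \ref{def:global}). Every such
solution belongs to $C^{0,\gamma}(\Rn)\cap C^{1,\gamma}(\overline{\Ol})$ for
all $0<\gamma<\alpha_0$, where $\alpha_0$ is the root in $(0,1)$ of
\begin{equation}\label{eq:alpha}
c_n(2\pi\alpha\cot\pi\alpha-2+\nu)+\alpha\inf_\Gamma\langle\bb,\nn\rangle=0 .
\end{equation}
For fixed $\Gamma$ and $G$, the exponent $\alpha_0$ has a positive lower
bound depending only on $\nu$ and $\|f\|_{L^1\cap L^\infty}$, and, if
$n=2$, on $\supp f$.
\end{thm}

The exponent \eqref{eq:alpha} is the one found in \cite[Sections 8--9]{K}.
The statement differs from the original in two ways. First,
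\cite[Condition 5.1]{K} requires a Sobolev inequality on $\Ol$ with
exponent $2n/(n-2)$, which no planar open set satisfies. For $n\ge3$ we use
that condition unchanged. For $n=2$ we drop the impossible inequality, at
the price of the dependence on $\supp f$. Second, \cite{K} asserts that the
solution is unique. The argument given there tests the difference of two
solutions $u,v$ with $w=u-v$, but overlooks the term
$\int w\langle Tw,\nabla v\rangle$. This part of the theorem cannot be
repaired.

\begin{thm}\label{thm:nonunique}
Let $n\in\{2,3\}$ and $G\neq0$. There are $\Gamma,\nu,f$ as in Theorem
\ref{thm:main}, with $\Ol$ a smooth bilipschitz image of a half-space, for
which \eqref{eq:model} has two distinct global admissible solutions.
\end{thm}

Theorem \ref{thm:main} rests on the H\"older estimate
\cite[Theorem 1.2]{K}, which we prove in full. It concerns a more general
problem $(P)$, defined in Section 2, with measurable coefficients and a
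nonlocal term of order $2s$.

\begin{thm}\label{thm:holder}
Suppose that $\Ol=\{x_n<g(x')\}$ within $B_1$, with $g$ Lipschitz. Let $u$
be an admissible solution of $(P)$ on $B_1$, with $|u|\le1$ on $\Rn$ and
$\|f\|_{L^q(B_1)}\le1$ for some $q>n/s$. Assume one of the following:
\begin{enumerate}
\item $\bb=0$;
\item $s>\frac12$, $q\ge\frac n{2s-1}$ and $\|\bb\|_{L^q(B_1)}\le1$;
\item $s=\frac12$, $\bb=Tu$ and $\int_{|y|>1}|u|\,|y|^{-n}dy\le N$
(for instance, $\|u\|_{L^2(\Rn)}\le1$).
\end{enumerate}
Then $[u]_{C^{0,\alpha}(B_{1/2})}\le C$. The constants $\alpha>0$ and $C$
depend only on $n,s,\lambda,\Lambda$ and the Lipschitz constant of $g$, and
in the third case on $|G|$ and $N$.
\end{thm}

The obstacle is that the two diffusions scale differently. In \cite{K} it
is met with a second energy inequality, for the excess of $u$ over its
reflection, and a De Giorgi scheme that runs on both sides together. That
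scheme is motivated there by a local problem with high contrast (compare
\cite{AL}), whose limit is a Neumann problem followed by a Dirichlet
problem. We observe that the equation itself can be treated in this order.
Seen from $\Ol$, all the nonlocal terms are of lower order as soon as $u$
is bounded, so $u|_{\Ol}$ is H\"older continuous whatever happens on $\Or$.
After that we need only test functions that vanish on $\Ol$, and for these
the local term is absent.

The critical drift requires one more idea. If $\omega_j$ bounds the
oscillation of $u$ at the $j$th scale, the mean drift at the $k$th scale
has size $S_k\approx\sum_{j<k}\omega_j$. The drift is also re-estimated at
each scale in \cite[Theorem 4.7]{K}. There, however, the bound on the drift
depends on the decay rate, which in turn depends on that bound, and we do
not see how to order the two choices. Our growth lemma has the explicit
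gain $c/S_k$. This gives $d\omega/dS\approx-c/S$, and $S_k$ stays bounded
because $\int^\infty dS/S$ diverges. A similar logarithmic margin underlies
\cite{KNV}.

Several ingredients are borrowed. The positive nonlocal cross term comes
from \cite{CCV}, the handling of tails from \cite{S}, and the moving frame
of Section 5 from \cite{CV}. Power barriers are used in \cite{K}; see
\cite{FR} for the effect of a critical drift on their exponent. Our last
bootstrap is in the spirit of \cite{CW}, and replaces the
constant-coefficient and perturbation theories of \cite[Sections 7--9]{K}.
We do not revisit the finer expansions at a flat interface obtained there.
Multiple steady states caused by instability go back to \cite{Y}, and
dumbbells are a familiar source of them \cite{M}. The nonunique steady
states of \cite{CKL,DP} are of a different kind, being rough solutions
built by convex integration.

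Sections 3 and 4 prove Theorem \ref{thm:holder}, and Sections 5 and 6 prove
Theorem \ref{thm:main}. Section 7 contains the counterexample and is not
needed for regularity.

\section{Notation and Definitions}

\subsection{Basic Definitions}

Let $n\ge2$ and $0<s<1$, and let $\Gamma$ be locally Lipschitz. The matrix
$A(x)$ is symmetric and measurable, with $\lambda I\le A\le\Lambda I$. Set
$K(x,y)=a(x,y)|x-y|^{-n-2s}$, where $a$ is symmetric and measurable,
vanishes on $\Ol\times\Ol$, and lies in $[\lambda,\Lambda]$ elsewhere.
Define
\[
B_L[u,\zeta]=\int_{\Ol}\langle A\nabla u,\nabla\zeta\rangle,\qquad
B_N[u,\zeta]=\iint K\,\delta u\,\delta\zeta,\qquad \cE=B_L+B_N,
\]
and abbreviate $\cE[u]=\cE[u,u]$. Let $f,\bb\in L^q_{\rm loc}$, with
$q\ge n/s$ and $\dv\bb=0$. A function $u\in L^2_{\rm loc}(\Rn)$ with
$\cE[u]<\infty$ solves $(P)$ on $\Omega$ if
\[
\cE[u,\zeta]=\int f\zeta+u\langle\bb,\nabla\zeta\rangle
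\qquad\text{for all }\zeta\in C_c^\infty(\Omega).
\]
Problem $(P^\eps)$ is obtained by adding
$\eps\int\langle\nabla u,\nabla\zeta\rangle$ on the left and requiring
$u\in H^1_{\rm loc}(\Omega)$.

\begin{defn}\label{def:adm}
A solution $u$ of $(P)$ is \emph{admissible} if it is the
$L^2_{\rm loc}(\Rn)$ limit of solutions $u_k$ of $(P^{\eps_k})$, where
$\eps_k\to0$, the energies $\cE[u_k]$ are bounded, and the drifts $\bb_k$
converge to $\bb$ in $L^q_{\rm loc}$.
\end{defn}

This includes the admissible solutions of \cite{K}. We use admissibility
only through the following inequality, proved in the appendix. It applies
equally to $-u$, with forcing $-f$ and the same drift.

\begin{lem}\label{lem:energy}
Let $u$ be admissible on $\Omega$, let $O\Subset\Omega$ be open, and let
$\phi$ be Lipschitz on $O$. If $w=(u-\phi)_+1_O$ has compact support in
$O$, then
\[
\cE[u,w]\le\int\big(f-\langle\bb,\nabla\phi\rangle\big)w .
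\]
\end{lem}

\subsection{Tools}

Besides Sobolev embeddings and the usual bounds for Riesz transforms, we
use the following classical facts. Here $0<\gamma<1$, and H\"older norms
include the supremum norm.

\begin{itemize}
\item[(T1)] (Stampacchia's lemma \cite[Lemma II.B.1]{KS}.) Let $m\ge0$ be
nonincreasing on $[t_0,t_0+\ell]$, with
$m(t+h)\le C_0h^{-a}m(t)^{1+\kappa}$ for some $a,\kappa>0$. If
$\ell^a\ge C(a,\kappa)C_0\,m(t_0)^\kappa$, then $m(t_0+\ell)=0$.
\item[(T2)] (De Giorgi's theorem \cite[Chapter 4]{HL}.) If
$\dv(\tilde A\nabla h)=0$ in $B_r$, with $\tilde A$ measurable and
uniformly elliptic, then for some $\beta_0>0$ and all $r'<r$,
$\int_{B_{r'}}|\nabla h|^2\le C(r'/r)^{n-2+2\beta_0}\int_{B_r}|\nabla h|^2$.
\item[(T3)] (Schauder estimates \cite[Chapter 5]{Li}.) A bounded weak
solution of $-\triangle u=F-\dv H$, with $F$ bounded, $H\in C^{0,\gamma}$,
and $C^{0,\gamma}$ conormal data on a $C^{1,1}$ boundary, satisfies local
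$C^{1,\gamma}$ estimates up to that boundary.
\item[(T4)] (Parabolic estimates \cite[Chapter IV]{LSU}.) Suppose
$\partial_tU-\triangle U+\langle\boldsymbol c,\nabla U\rangle=F$ in
$(-1,0]\times B_1$, with $U,F$ bounded and $\boldsymbol c$ bounded in every
$L^m$, $m<\infty$. Then $U(0,\cdot)$ is bounded in $C^{1,\gamma}(B_{1/2})$.
\item[(T5)] (Function spaces \cite{T}.) The dual of $W^{1-\gamma,1}(\Rn)$
is $(1-\triangle)C^{1,\gamma}(\Rn)$, and it contains the first derivatives
of $C^{0,\gamma}$ functions. A bounded $v$ is in $C^{0,\gamma}(\Rn)$ if and
only if its Littlewood--Paley pieces satisfy $|\Delta_jv|\le C2^{-j\gamma}$
for $j\ge1$.
\end{itemize}

\section{H\"older Continuity on the Local Side}

In this section and the next we assume the hypotheses of Theorem
\ref{thm:holder}. By H\"older's inequality we may lower $q$ to $n/(2s-1)$
in the second case, and to $n/s$ in the others. In all three cases
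$\|f\|_{L^q(B_1)}+\|\bb\|_{L^q(B_1)}\le C$.

\begin{lem}\label{lem:local}
There is $\beta\in(0,s]$ such that $[u]_{C^{0,\beta}(\Ol\cap B_{3/4})}\le C$.
\end{lem}

\begin{proof}
Let $B_{4r}(x)\subset B_1$. Take a cutoff $\eta$ that equals $1$ on
$B_{2r}(x)$ and is supported in $B_{3r}(x)$, with $|\nabla\eta|\le C/r$.
Put $\phi=1-2\eta$ and $w=(u-\phi)_+$. Since $\cE[w]\le\cE[u-\phi,w]$,
Lemma \ref{lem:energy} and Cauchy's inequality give
$\cE[w]\le\cE[\phi]+Cr^{n-1-n/q}\le Cr^{n-2}$. As $w=u+1$ on $B_{2r}(x)$,
\begin{equation}\label{eq:cacc}
\int_{\Ol\cap B_{2r}(x)}|\nabla u|^2
+\iint_{B_{2r}(x)\times B_{2r}(x)}K|\delta u|^2\le Cr^{n-2}.
\end{equation}
Now let $\zeta\in H^1_0(B_r(x))$, so that
$B_N[\zeta,\zeta]\le Cr^{2-2s}\|\nabla\zeta\|_2^2$. Use \eqref{eq:cacc} for
pairs of points in $B_{2r}(x)$, and $|u|\le1$ for the other pairs. This
yields
\[
|B_N[u,\zeta]|\le Cr^{n/2-s}\|\nabla\zeta\|_2+Cr^{-2s}\|\zeta\|_1
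\le Cr^{n/2-s}\|\nabla\zeta\|_2 .
\]
The terms with $f$ and $\bb$ are at most $Cr^{n/2-n/q}\|\nabla\zeta\|_2$.
Since $n/q\le s$, the equation gives
\begin{equation}\label{eq:almost}
|B_L[u,\zeta]|\le Cr^{n/2-s}\|\nabla\zeta\|_2 .
\end{equation}

The rest is the classical argument for a Neumann problem. The reflection
$\sigma(x)=(x',2g(x')-x_n)$ is a bilipschitz, measure-preserving
involution. Work in a ball of small fixed radius centered on
$\Gamma\cap B_{7/8}$. Extend $u$ and $A$ from $\Ol$ by
$\tilde u=u\circ\sigma$ and
$\tilde A=(D\sigma\,A\,D\sigma^T)\circ\sigma$. Then
\[
\int\langle\tilde A\nabla\tilde u,\nabla\zeta\rangle
=B_L[u,\zeta]+B_L[u,\zeta\circ\sigma],
\]
so the left side also obeys \eqref{eq:almost}. In a ball contained in
$\Ol$, no reflection is needed. Compare $\tilde u$ with its
$\tilde A$-harmonic replacement in $B_r(x)$. By (T2), the quantity
$\Phi(r)=\int_{B_r(x)}|\nabla\tilde u|^2$ satisfies
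\[
\Phi(r')\le C(r'/r)^{n-2+2\beta_0}\Phi(r)+Cr^{n-2s}\qquad(r'<r).
\]
At the initial radius, $\Phi$ is bounded by \eqref{eq:cacc}. Iteration
\cite[Lemma 3.4]{HL} gives $\Phi(r)\le Cr^{n-2+2\beta}$ for
$\beta<\min\{\beta_0,1-s\}$, and Morrey's criterion finishes the proof.
\end{proof}

\section{H\"older Continuity on the Nonlocal Side}

The next lemma involves only $B_N$, so it is scale invariant. The set $\Ol$
may be arbitrary here. The key feature is that $c_0$ does not depend on $S$.

\begin{lem}\label{lem:growth}
Given $\mu,C_0>0$, there is $c_0\in(0,\frac12)$ with the following
property. Let $S\ge1$ and $0<\theta\le c_0/S$. Assume that
$\|f\|_{L^q(B_2)}\le\theta$, and that $|\bb|\le S+b_1$ on $B_2$ with
$\|b_1\|_{L^q(B_2)}\le C_0$. Let $B_N[v,v]<\infty$, and suppose that:
\begin{enumerate}
\item $v\ge0$ on $B_3$, and
$\int_{|y|>3}\max\{-v,0\}\,|y|^{-n-2s}dy\le c_0$;
\item $v\ge1$ on a set $E$ with $\Ol\cap B_2\subset E\subset B_3$ and
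$|E|\ge\mu$;
\item $-B_N[v,w]\le\int(|f|+|\bb||\nabla\phi|)w$ whenever $\phi$ is
Lipschitz and $w=(\phi-v)_+1_{B_3}$ vanishes on $\Ol\cup B_2^c$.
\end{enumerate}
Then $v\ge\theta/2$ on $B_1$.
\end{lem}

\begin{proof}
Let $\eta=\min\{1,(2-|x|)_+\}$. For $0\le t\le\frac12$, put
\[
\phi=\theta(\eta-t),\qquad w=(\phi-v)_+1_{B_3},\qquad m(t)=|\{w>0\}|.
\]
Then $0\le w\le\theta$, and $w$ vanishes on $E$ and outside $B_2$. In
particular it vanishes on $\Ol$, so hypothesis 3 applies.

Write $v=\phi-w+z$. Then $zw=0$. Also $z\ge0$ on $B_3$, $z\ge\frac12$ on
$E$, and $z\ge v$ outside $B_3$. For $x\in B_2\setminus\Ol$ and small
$c_0$, it follows that
\[
\int K(x,y)z(y)\,dy\ge\tfrac12\lambda5^{-n-2s}\mu-\Lambda3^{n+2s}c_0\ge c_1,
\]
with $c_1>0$ independent of $c_0$. Hence
$-B_N[z,w]=2\iint K\,w(x)z(y)\ge2c_1\int w$, and hypothesis 3 becomes
\[
B_N[w,w]+2c_1\int w\le B_N[\phi,w]+\theta S\int w+\int(|f|+\theta b_1)w .
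\]
If $c_0\le c_1$, the term containing $S$ is absorbed on the left. Cauchy's
inequality bounds $B_N[\phi,w]$ by $\frac12B_N[w,w]+C\theta^2m(t)$, and the
last term is at most $C\theta^2m(t)^{1-1/q}$. Since $w=0$ on $\Ol$, the
form $B_N[w,w]$ controls the full $H^s(\Rn)$ seminorm of $w$. Sobolev's
inequality now gives
\[
\|w\|_{L^{2n/(n-2s)}}^2+\int w\le C\theta^2m(t)^{1-1/q}.
\]
On the set measured by $m(t+h)$ we have $w\ge\theta h$. The second term on
the left, with $t=0$, therefore gives $m(\frac14)\le C\theta$. The first
gives
\[
m(t+h)^{1-2s/n}\le Ch^{-2}m(t)^{1-1/q}.
\]
Because $1/q<2s/n$, (T1) yields $m(\frac12)=0$ when $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Fix $x_0\in B_{1/2}$. We choose a small $\vartheta>0$ first, and a small
$r_0\le\frac14$ afterwards. Let $r_k=3^{-k}r_0$, $\omega_0=2$,
$S_0=\log(1/r_0)$, and
\[
\omega_{k+1}=(1-\vartheta/S_k)\,\omega_k,\qquad S_{k+1}=S_k+\omega_k .
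\]
Then
$\omega_k-\omega_{k+1}=\vartheta\omega_k/S_k\ge\vartheta\log(S_{k+1}/S_k)$.
Summing over $k$ gives
\begin{equation}\label{eq:S}
S_k\le e^{2/\vartheta}S_0\qquad\text{for all }k .
\end{equation}
Thus $\omega_k$ decays geometrically. It suffices to find nested intervals
$I_k$ of length $\omega_k$ such that $u\in I_k$ almost everywhere on
$B_{r_k}(x_0)$. Start with $I_0=[-1,1]$, and suppose that $I_0,\dots,I_k$
have been found. Put $r=r_k/3$. For small $\vartheta$ we have
$\omega_k\ge3^{-k\beta}$, so
\begin{equation}\label{eq:small}
r_k^\beta S_k/\omega_k\le e^{2/\vartheta}r_0^\beta\log(1/r_0).
\end{equation}
The right side is as small as we wish, by the choice of $r_0$.

We first find the set $E$. If $B_{2r}(x_0)$ misses $\Ol$, let $E$ be the
larger of the two parts of $B_{3r}(x_0)$ on which $u$ is at least, or at
most, the midpoint of $I_k$. Otherwise let $E=\Ol\cap B_{3r}(x_0)$. This
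set contains a truncated cone, so $|E|\ge\mu r^n$. By Lemma \ref{lem:local}
and \eqref{eq:small}, $u$ oscillates by at most $\omega_k/2$ on it. In
either case, after replacing $u$ by $-u$ if necessary,
$u\ge\min I_k+\omega_k/4$ on $E$. The function
\[
v(y)=4\big(u(x_0+ry)-\min I_k\big)/\omega_k
\]
therefore satisfies hypothesis 2 of Lemma \ref{lem:growth}. By Lemma
\ref{lem:energy}, it satisfies hypothesis 3 with the data
\[
\tilde f=4r^{2s}f(x_0+r\,\cdot)/\omega_k,\qquad
\tilde\bb=r^{2s-1}\bb(x_0+r\,\cdot).
\]
Indeed, $B_L$ vanishes on the test functions in question. For every
$j\ge0$, the induction hypothesis and the global bound $|u|\le1$ give
$v\ge-4((1-\vartheta)^{-j}-1)$ on $B_{3^{j+1}}$. The integral in
hypothesis 1 is then at most $C\sum_j((1-\vartheta)^{-j}-1)3^{-2sj}$, which
is below $c_0$ for small $\vartheta$.

Next we check that
\begin{equation}\label{eq:drift}
|\tilde\bb|\le C_1S_k+b_1\ \text{ on }B_2,\qquad\|b_1\|_{L^q(B_2)}\le C_0,
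\end{equation}
with $C_0$ and $C_1\ge1$ independent of $k,\vartheta,r_0$. In the first two
cases of the theorem, take $b_1=|\tilde\bb|$. In the third, split $u$ into
its parts inside and outside $B_{r_k}(x_0)$. The inner part supplies $b_1$,
since $T$ is bounded on $L^q$ and $|u|\le1$. The transform of the outer
part varies by at most $C$ on $B_{2r}(x_0)$, so we need only its value at
$x_0$. The kernel of $T$ is odd. Hence the annulus between the radii
$r_{j+1}$ and $r_j$ contributes at most $C\omega_j$. The exterior of
$B_{r_0}(x_0)$ contributes at most $C(S_0+N)$. The total is at most
$C_1S_k$, which proves \eqref{eq:drift}.

Finally, require $8\vartheta C_1\le c_0$, and put $S=C_1S_k$ and
$\theta=8\vartheta/S_k$. By \eqref{eq:small},
$\|\tilde f\|_{L^q(B_2)}\le Cr_k^s/\omega_k\le\theta$. Lemma
\ref{lem:growth} gives $u\ge\min I_k+\vartheta\omega_k/S_k$ on $B_r(x_0)$,
and this defines $I_{k+1}$.
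\end{proof}

\section{Global Results for the Nonlinear Problem}

From now on we consider \eqref{eq:model}. Thus $s=\frac12$, $A=I$, $a=1$ on
$\Or\times\Or$, and $a=\nu/2$ on mixed pairs. Let $p=2n/(n-1)$. In this
section and the next, constants depend only on $n,G,\Gamma,\nu$,
$\|f\|_{L^1\cap L^\infty}$ and the exponents involved, and on $\supp f$ if
$n=2$.

\begin{condition}\label{cond}
Every $\zeta$ with bounded support satisfies
\[
\|\zeta\|_{L^p(\Or)}^2\le C\iint_{\Or\times\Or}\frac{|\delta\zeta|^2}{|x-y|^{n+1}}
\]
and, if $n\ge3$, also
$\|\zeta\|_{L^{2n/(n-2)}(\Ol)}\le C\|\nabla\zeta\|_{L^2(\Ol)}$.
\end{condition}

This holds when $\Ol$ is the image of a half-space under a bilipschitz map
of $\Rn$.

\begin{lem}\label{lem:morrey}
If $\zeta$ has bounded support, $x_0\in\overline{\Or}$ and $r>0$, then
\begin{equation}\label{eq:morrey}
\int_{B_r(x_0)}\zeta^2\le Cr\,\cE[\zeta],\qquad
\int_{|y-x_0|>r}\frac{|\zeta|\,dy}{|y-x_0|^n}\le Cr^{(1-n)/2}\cE[\zeta]^{1/2}.
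\end{equation}
\end{lem}

\begin{proof}
Let $m(r)=|\Or\cap B_r(x_0)|$. As in \cite{Z}, applying Condition
\ref{cond} to a Lipschitz cutoff gives $m(r)^{1-1/n}\le Cm(r+h)/h$. If
$m(r)/r^n$ were very small, (T1) would force $m(r/2)=0$, which is
impossible. So $E=\Or\cap B_r(x_0)$ has measure at least $cr^n$. Average
the inequality $\zeta(x)^2\le2|\delta\zeta|^2+2\zeta(y)^2$ over $y\in E$,
and integrate in $x$:
\[
\int_{B_r(x_0)}\zeta^2
\le Cr\iint_{B_r(x_0)\times E}\frac{|\delta\zeta|^2}{|x-y|^{n+1}}
+Cr\|\zeta\|_{L^p(E)}^2 .
\]
This is the first bound. The second follows by summing over dyadic annuli.
\end{proof}

Global solutions are defined by the approximation scheme of
\cite[Section 5]{K}.

\begin{defn}\label{def:global}
Consider bounded solutions in $H^1_0(B_R)$ of $(P^\eps)$ on $B_R$ with
$\bb=Tu$, extended by zero. A \emph{global admissible solution} is an
$L^2_{\rm loc}$ limit of these, along sequences, as $R\to\infty$ and then
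$\eps\to0$.
\end{defn}

\begin{lem}\label{lem:exist}
Global admissible solutions exist. Each one solves \eqref{eq:model}, is
admissible in the sense of Definition \ref{def:adm}, and satisfies
$\|u\|_\infty+\cE[u]\le C$ and \eqref{eq:morrey} with $C$ in place of the
energy.
\end{lem}

\begin{proof}
Let $d\mu_f=|f|\,dx$. For $\zeta$ with bounded support,
$\|\zeta\|_{L^p(\mu_f)}^2\le C\cE[\zeta]$. If $n\ge3$, this follows from
Condition \ref{cond} and H\"older's inequality. If $n=2$, on $\Ol\cap\supp f$
we use instead \eqref{eq:morrey} and the local embedding $H^1\subset L^4$.

For any divergence-free drift in $L^q(B_R)$ with $q>n$, the Lax--Milgram
theorem gives a unique solution $u\in H^1_0(B_R)$ of $(P^\eps)$. Test with
$u_l=(u-l)_+$, where $l\ge0$, and put $m(l)=\mu_f\{u>l\}$. The drift term
vanishes, and we get
\[
\cE[u_l]\le\int u_l\,d\mu_f\le C\cE[u_l]^{1/2}m(l)^{1-1/p}.
\]
Hence $m(l+h)\le Ch^{-p}m(l)^{p-1}$. Since $p>2$, (T1) gives $m(M)=0$ for
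some $M\le C$. Then $\cE[u_M]=0$, so $u\le M$. The same holds for $-u$.
Testing with $u$ gives $\cE[u]+\eps\|\nabla u\|_2^2\le M\|f\|_1$.

The map that sends $h$ to the solution with drift $Th$ is therefore a
continuous, compact self-map of $\{h\in L^2(B_R):|h|\le M\}$. Schauder's
theorem gives a fixed point. The bounds above make every family of such
fixed points precompact in $L^m_{\rm loc}$ for all $m<\infty$. By
\eqref{eq:morrey} their tails are uniformly small, so the drifts converge
in $L^m_{\rm loc}$ along with the solutions. We may thus pass to both
limits in the equation, and the bounds persist.
\end{proof}

Fix a global admissible solution $u$, and let $\varrho=\dist(\cdot,\Or)$.

\begin{lem}\label{lem:globalholder}
There are $\alpha>0$ and $R_0$ such that
$\|u\|_{C^{0,\alpha}(\Rn)}+[\bb]_{C^{0,\alpha}(\Rn)}\le C$ and
$|\bb|\le C\log(2+\varrho)$. Moreover, $u$ is bounded in
$C^{1,\gamma}(\{\varrho\ge R_0\})$ for every $\gamma<1$.
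\end{lem}

\begin{proof}
Splitting at the radius $2+2\varrho(x)$ and using Lemma \ref{lem:exist}, we
find
\begin{equation}\label{eq:tail}
\int_{|y-x|>1}|u|\,|y-x|^{-n}dy\le C\log(2+\varrho(x)).
\end{equation}
On $\{\varrho>1\}$ the equation reads
$-\triangle u+\langle\bb,\nabla u\rangle=F$ with $F$ bounded. In particular
$u\in W^{2,m}_{\rm loc}$ there for all $m<\infty$. Let $\bar\bb(x)$ be the
mean of $\bb$ over $B_1(x)$. Then $|\bar\bb|\le C\log(2+\varrho)$ by
\eqref{eq:tail}. Since $\bb\in BMO$, the difference $\bb-\bar\bb(x)$ is
bounded in every $L^m(B_1(x))$. If $R_0$ is large and
$\varrho(x_0)\ge R_0$, a solution of $\dot X=\bar\bb(X)$ with $X(0)=x_0$
stays in $\{\varrho>2\}$ for $-1\le t\le0$. The function
$U(t,y)=u(X(t)+y)$ satisfies the hypotheses of (T4), with
$\boldsymbol c=\bb(X+y)-\bar\bb(X)$. This proves the last assertion.

On $\{\varrho\le R_0+1\}$, the tail \eqref{eq:tail} is bounded. Apply
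Theorem \ref{thm:holder} to $u/M$ on balls of a fixed size; the
normalization only changes $G$ and the other constants. Thus
$u\in C^{0,\alpha}(\Rn)$. The Riesz transforms preserve H\"older seminorms,
and the bounds on $\bb$ follow.
\end{proof}

\section{Near-Optimal Regularity}

Once more we begin with the local side. Let $d=\dist(\cdot,\Gamma)$.

\begin{lem}\label{lem:neumann}
If $u\in C^{0,\gamma}(\Rn)$ with $0<\gamma<1$, then
$u\in C^{1,\gamma}(\overline{\Ol})$.
\end{lem}

\begin{proof}
We have $|B_N[u,\zeta]|\le C[\zeta]_{W^{1-\gamma,1}}$. By (T5),
$B_N[u,\zeta]=\int U\zeta+\langle\nabla U,\nabla\zeta\rangle$ for some
$U\in C^{1,\gamma}(\Rn)$. Hence
\[
B_L[u,\zeta]=\int(f-U)\zeta+\langle H,\nabla\zeta\rangle,\qquad
H=u\bb-\nabla U,
\]
and $H$ is bounded in $C^{0,\gamma}$ on $\{\varrho\le R_0+2\}$. Multiply
$\zeta$ by $(1-\dist(\cdot,\Ol)/h)_+$ and let $h\to0$. The result is
\[
\int_{\Ol}\langle\nabla u,\nabla\zeta\rangle
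=\int_{\Ol}\big((f-U)\zeta+\langle H,\nabla\zeta\rangle\big)
-\int_\Gamma\langle H,\nn\rangle\zeta .
\]
Now apply (T3) where $\varrho\le R_0+1$, and Lemma \ref{lem:globalholder}
elsewhere.
\end{proof}

In particular, $u|_{\Ol}$ has an extension $\tilde u\in C^{1,\alpha}(\Rn)$.
Set $v=u-\tilde u$, which vanishes on $\Ol$. For $x\in\Or$, define
\[
\cL\phi(x)=2\,\mathrm{P.V.}\!\int K(x,y)\,(\phi(x)-\phi(y))\,dy .
\]
Splitting the integral at the radii $d(x)$ and $1$ shows that
\begin{equation}\label{eq:log}
|\cL\phi|+|\langle\bb,\nabla\phi\rangle|\le C\big(1+\log_+(1/d)\big)
\quad\text{on }\Or,
\end{equation}
both for $\phi=\tilde u$ and for $\phi=\xi:=(1+|x|^2)^{1/4}$.

The left side of \eqref{eq:alpha} is concave on $(0,1)$, and its limits at
the endpoints are $c_n\nu$ and $-\infty$. So it has exactly one root
$\alpha_0$, and it is positive on $(0,\alpha_0)$. The bound on
$\sup_\Gamma|\bb|$ in Lemma \ref{lem:globalholder} gives the lower bound on
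$\alpha_0$ claimed in Theorem \ref{thm:main}.

\begin{lem}\label{lem:barrier}
If $0<\gamma<\alpha_0$, then $|v|\le Cd^\gamma$.
\end{lem}

\begin{proof}
Let $\Psi=\min\{d,1\}^\gamma1_{\Or}$. Let $\bar x$ be the point of $\Gamma$
nearest to $x\in\Or$. We claim that, uniformly as $d(x)\to0$,
\[
\cL\Psi+\langle\bb,\nabla\Psi\rangle
=d^{\gamma-1}\big(c_n(2\pi\gamma\cot\pi\gamma-2+\nu)
+\gamma\langle\bb,\nn\rangle(\bar x)+o(1)\big).
\]
The drift term is clear. For a flat interface and the function
$(x_n)_+^\gamma$, the formula for $\cL$ is exact. It follows by integrating
out the tangential variables and using
\[
\mathrm{P.V.}\!\int_0^\infty\frac{1-t^\gamma}{(1-t)^2}\,dt
=\pi\gamma\cot\pi\gamma-1,\qquad\int_{-\infty}^0\frac{dt}{(1-t)^2}=1 .
\]
In general, rotate and dilate about $\bar x$ so that $x$ becomes $e_n$, and
divide $\Psi$ by $d(x)^\gamma$. As $d(x)\to0$, the rescaled interfaces and
barriers converge to the flat ones. The barriers are bounded by
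$|y|^\gamma$ and are uniformly $C^{1,1}$ near $e_n$. Dominated convergence
proves the claim.

Thus $\cL\Psi+\langle\bb,\nabla\Psi\rangle\ge cd^{\gamma-1}$ on a strip
$\Sigma=\Or\cap\{d<2d_0\}$. For $0<\tau\le1$, put
$\phi=\tilde u+\tau\xi+C_2\Psi$. By \eqref{eq:log}, we can choose $C_2$
independently of $\tau$ so that
$\cL\phi+\langle\bb,\nabla\phi\rangle>f$ on $\Sigma$, and $\phi>u$ on
$\Or\cap\{d\ge d_0\}$. Because of the term $\tau\xi$, we also have $\phi>u$
near $\overline{\Ol}$ and near infinity. So $w=(u-\phi)_+$ has compact
support in $\Sigma$. Since $B_N[u-\phi,w]\ge0$, Lemma \ref{lem:energy}
gives
\[
\int w\,\cL\phi=B_N[\phi,w]\le B_N[u,w]
\le\int\big(f-\langle\bb,\nabla\phi\rangle\big)w .
\]
This forces $w=0$. Let $\tau\to0$, and repeat the argument for $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\gamma<\alpha_0$. Let $P$ be the positive multiple of
$(-\triangle)^{1/2}$ whose form is
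$\iint\delta v\,\delta\zeta\,|x-y|^{-n-1}$, and set $F=Pv+\dv(\bb v)$. Away
from $\Gamma$,
\[
F(x)=\begin{cases}
f-\cL\tilde u-\langle\bb,\nabla\tilde u\rangle
+(2-\nu)\,v(x)\int_{\Ol}|x-y|^{-n-1}dy, & x\in\Or,\\[2pt]
-2\int_{\Or}v(y)|x-y|^{-n-1}dy, & x\in\Ol .
\end{cases}
\]
By Lemma \ref{lem:barrier} and \eqref{eq:log}, $|F|\le C(1+d^{\gamma-1})$
there.

The distribution $F$ has no singular part on $\Gamma$. Indeed, $v$ and
$\bb v$ are in $C^{0,\alpha}(\Rn)$, so $F$ is continuous on
$W^{1-\alpha,1}$. A test function cut off to an $h$-neighborhood of
$\Gamma$ tends to zero in this space as $h\to0$, because it is bounded in
$W^{1,1}$ and tends to zero in $L^1$. Consequently
$\int_{B_r(x)}|F|\le Cr^{n-1+\gamma}$ for all $x$ and all $r\le1$.

Suppose that $v\in C^{0,\alpha'}(\Rn)$ for some $\alpha'<\gamma$. For
$x_0\in\Or$, put $\bb_0=\bb(x_0)$. Since $\dv\bb=0$,
\[
Pv+\langle\bb_0,\nabla v\rangle=F-\dv\big((\bb-\bb_0)(v-v(x_0))\big).
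\]
The symbol on the left, $c|\xi|+i\langle\bb_0,\xi\rangle$, is homogeneous
of degree one and is nonzero for $\xi\ne0$. Also $|\bb_0|\le C$. Therefore
$\Delta_j(P+\langle\bb_0,\nabla\rangle)^{-1}$ is convolution with
$2^{j(n-1)}\kappa(2^j\cdot)$, where $\kappa$ stays in a bounded set of
Schwartz functions. Evaluating at $x_0$ gives
\[
|\Delta_jv(x_0)|\le C2^{-j\gamma}+C2^{-j(\alpha+\alpha')}.
\]
For $x_0\notin\Or$ the same bound holds, because
$|v(y)|\le C|y-x_0|^\gamma$ by Lemma \ref{lem:barrier}. By (T5), $v$ is
H\"older continuous with exponent $\min\{\gamma,\alpha+\alpha'\}$. Starting
from $\alpha'=\alpha$, we reach $\gamma$ in finitely many steps. Hence
$u=\tilde u+v\in C^{0,\gamma}(\Rn)$, and Lemma \ref{lem:neumann} completes
the proof.
\end{proof}

\section{Failure of Uniqueness}

We construct a nearly insulated basin $D\subset\Ol$. Changing its
temperature costs little energy, and it creates a flow that pushes the
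temperature further in the same direction. Put
\[
\cQ(h,u,\zeta)=\int\langle Th,\nabla u\rangle\zeta,\qquad
\|z\|_*^2=\sup_{r\ge1}\frac1r\int_{B_r}z^2 .
\]
The form $\cQ$ is skew in its last two arguments. Splitting $z$ at the
radius $2r$ shows that $\|Tz\|_*\le C\|z\|_*$.

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
\emph{Step 1: the basin.} Let $V=(-\triangle)^{1/2}\psi$, where
$\psi\in C_c^\infty$ is radial, nonnegative and nonzero. Outside
$\supp\psi$, the function $V$ is radial and nonconstant, and
$TV=G\nabla\psi=0$. Also $|\nabla V|\le C(1+|x|)^{-n-2}$.

For a ball $B$, the field $T1_B$ is divergence free and tangent to the
concentric spheres, so $\cQ(1_B,V,1_B)=0$. Let $D$ be the union of two
small balls $B$ of equal size, centered at $x_1,x_2\notin\supp\psi$. Only
the cross terms remain, so $|B|^{-2}\cQ(1_D,V,1_D)$ is close to a nonzero
multiple of
\[
\langle G(x_1-x_2),\nabla V(x_1)-\nabla V(x_2)\rangle .
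\]
This is nonzero if $G\nabla V(x_1)\neq0$ and $x_2$ is far away in a
suitable direction. Join the two balls by a thin handle, and multiply
$\psi$ by a constant. Since $\cQ(\cdot,V,\cdot)$ is continuous on $L^2$, we
obtain a smoothly embedded ball $D$ with
\[
\overline D\cap\supp\psi=\emptyset,\qquad\cQ(1_D,V,1_D)=-4 .
\]
In the rest of the proof, $C$ depends only on $D$, $\psi$ and $G$.

\emph{Step 2: the interface.} Take a point of $\overline D$ where $x_n$ is
largest, and fix a vertex in $D$ just below it. Let $\Ol$ be the union of
$D$ with the upward vertical cone of small opening $h$ from that vertex.
Round the edge within the cone of opening $2h$. Then $\Gamma$ is connected
and uniformly smooth, and $\Ol$ is a bilipschitz image of a half-space. If
$h\le\nu\le1$, we claim that
\begin{equation}\label{eq:gap}
\|z\|_*^2\le C\,\cE[z]\qquad\text{whenever $z$ has bounded support and }\int_Dz=0 .
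\end{equation}
On $D$, this is Poincar\'e's inequality. On $\Or$, repeat the averaging of
Lemma \ref{lem:morrey} with $E=\Pi\cap B_{Cr}$, where $\Pi\subset\Or$ is a
fixed lower half-space. This uses only pairs in $\Or\times\Or$. Finally,
let $x\in(\Ol\setminus D)\cap B_r$. For $C$ large, a fixed fraction of
$B_{Chr}(x)$ lies in $\Or$. Averaging over that part gives
\[
\int_{(\Ol\setminus D)\cap B_r}z^2\le\frac{Chr}{\nu}\,\cE[z]
+C\int_{\Or\cap B_{Cr}}z^2 ,
\]
which proves \eqref{eq:gap}.

\emph{Step 3: the parameters.} Let $\tau\in(0,1)$ be small, depending only
on $C$. Choose a Lipschitz function $0\le e\le1$ that equals $1$ on $D$ and
is supported in a thin neighborhood of $D$, away from $\supp\psi$. For a
thin enough neighborhood, $\cQ(e,V,e)\le-3$. By taking a logarithmic cutoff
in the distance to $D$, we can also make
$\iint_{D^c\times D^c}|\delta e|^2|x-y|^{-n-1}\le\tau/2$. Now choose $\nu$
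and then $h\le\nu$ so small that $\cE[e]\le\tau$.

Next let $U=\chi(\cdot/\rho)(V-V_D)$. Here $\chi$ is a smooth radial cutoff
equal to $1$ near the origin, and $V_D$ is the mean of $V$ over $D$. Since
$T\chi(0)=0$, we have $TU\to TV$ locally uniformly as $\rho\to\infty$. For
large $\rho$, therefore,
\[
\int_DU=0,\qquad\cQ(e,U,e)\le-3,\qquad|\langle TU,\nabla e\rangle|\le1 .
\]
Summing over dyadic annuli also gives
$|\cQ(z_1,U,z_2)|\le C\|z_1\|_*\|z_2\|_*$. Constants denoted by $C'$ may
depend on all the choices made so far.

Let $t>0$ be small, depending on $C'$ and $\tau$. By Lemma
\ref{lem:morrey}, the completion of $C_c^\infty$ in the energy norm embeds
in $L^2_{\rm loc}$. By the Hahn--Banach theorem, $C_c^\infty$ is dense in
its dual. So there is $f\in C_c^\infty$ with
\begin{equation}\label{eq:f}
\Big|\int f\zeta-\tau\cE[U,\zeta]-\tau^2\cQ(U,U,\zeta)\Big|
\le t^2\cE[\zeta]^{1/2}\qquad\text{for all }\zeta\in C_c^\infty .
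\end{equation}

\emph{Step 4: two solutions.} For large $R$ and small $\eps$, let
\[
\mathcal K=\Big\{u\in H_0^1(B_R):\int_Du\ge t|D|\Big\},
\]
\[
\mathcal A(u,\zeta)=\cE[u,\zeta]+\eps\int\langle\nabla u,\nabla\zeta\rangle
+\cQ(u,u,\zeta)-\int f\zeta .
\]
Since $H^1_0(B_R)\Subset L^4$ for $n\le3$, the operator $\mathcal A$ is a
completely continuous perturbation of a coercive linear one. We have
$te\in\mathcal K$ and $|\cQ(u,u,u-te)|\le C't\,\cE[u]$. So
$\mathcal A(u,u-te)/\|u\|_{H^1}\to\infty$ as $\|u\|_{H^1}\to\infty$. Under
these conditions there is $u\in\mathcal K$ such that
$\mathcal A(u,\zeta)\ge0$ whenever $u+\zeta\in\mathcal K$
\cite[Chapter 2, Theorem 8.2]{L}.

Suppose that $\int_Du=t|D|$. Write $u=\tau U+w$ and $w=te+z$, so that
$\int_Dz=0$. Put $Z=\cE[z]^{1/2}$, and take $\zeta=te-z$. By \eqref{eq:f},
\[
0\le\cE[w,\zeta]+\tau\cQ(w,U,\zeta)+\cQ(u,w,\zeta)
+\eps\int\langle\nabla u,\nabla\zeta\rangle+t^2(t+Z).
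\]
By \eqref{eq:gap} and Step 3, the terms satisfy
\begin{align*}
\cE[w,\zeta]&\le\tau t^2-Z^2,\\
\tau\cQ(w,U,\zeta)&\le-3\tau t^2+C\tau(tZ+Z^2),\\
\cQ(u,w,\zeta)=-2t\,\cQ(\tau U+w,e,z)&\le C\tau tZ+C't(t+Z)Z .
\end{align*}
The viscous term is at most $C'\eps$, since it contains
$-\eps\|\nabla z\|_2^2$. For small $\tau$, we conclude that
\[
0\le-\tau t^2-\tfrac12Z^2+C't(t^2+Z^2)+C'\eps .
\]
This is false when $t$, and then $\eps$, are small.

The constraint is therefore inactive, and $u$ solves $(P^\eps)$ on $B_R$
with $\bb=Tu$. Since $Tu\in L^4$ and $4>n$, the linear estimate in the
proof of Lemma \ref{lem:exist} shows that $u$ is bounded. Letting
$R\to\infty$ and then $\eps\to0$, we obtain a global admissible solution
with $\int_Du\ge t|D|$. Replacing $e$ by $-e$ and reversing the constraint
changes none of the estimates. This gives a second solution, for the same
$f$, with $\int_Du\le-t|D|$.
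\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Extend $\phi$ to a Lipschitz function with compact support. Take
$\eta\in C_c^\infty(O)$ with $\eta\ge0$ and $\eta=1$ near $\supp w$. Let
$z_k=u_k-\phi$ and $w_k=(z_k)_+$. The $u_k$ are bounded in
$H^s_{\rm loc}(\Omega)$, so they converge in $L^{2q/(q-1)}_{\rm loc}(\Omega)$.
Test $(P^{\eps_k})$ with $\eta^2w_k$. By Cauchy's inequality, the viscous
term is at least $-C\eps_k\int_O(1+w_k^2)$. Since $\dv\bb_k=0$, the right
side equals
\[
\int\big(f-\langle\bb_k,\nabla\phi\rangle\big)\eta^2w_k
+\frac12\int w_k^2\langle\bb_k,\nabla\eta^2\rangle .
\]
This tends to $\int(f-\langle\bb,\nabla\phi\rangle)w$, because
$w\nabla\eta=0$. Also $\cE[\phi,\eta^2w_k]\to\cE[\phi,w]$ by weak
convergence.

It remains to show that $\liminf\cE[z_k,\eta^2w_k]\ge\cE[u-\phi,w]$. By
symmetry, it suffices to consider pairs with $\eta(x)\ge\eta(y)$. For these,
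\[
\delta z_k\,\delta(\eta^2w_k)
=\eta(y)^2\,\delta z_k\,\delta w_k+\delta z_k\,\delta(\eta^2)\,w_k(x).
\]
The first term is nonnegative, so Fatou's lemma applies along a subsequence
that converges almost everywhere. In the second, $\delta z_k$ converges
weakly and $\delta(\eta^2)w_k(x)$ strongly in $L^2(K\,dx\,dy)$. The local
integrand is
$\eta^2\langle A\nabla w_k,\nabla w_k\rangle+w_k\langle A\nabla z_k,\nabla\eta^2\rangle$.
The integral of its first term is weakly lower semicontinuous, and that of
its second term converges.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABR} G. Acosta, F. Bersetche and J. D. Rossi, Local and nonlocal
energy-based coupling models, \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{AL} Yu. A. Alkhutov and V. Liskevich, H\"older continuity of
solutions to parabolic equations uniformly degenerating on a part of the
domain, \emph{Adv. Differential Equations} 17 (2012), 747--766.
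\bibitem{BC} J. P. Borthagaray and P. Ciarlet Jr., On some coupled local
and nonlocal diffusion models, arXiv:2505.19765.
\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, Regularity theory
for parabolic nonlinear integral operators, \emph{J. Amer. Math. Soc.} 24
(2011), 849--869.
\bibitem{CV} L. Caffarelli and A. Vasseur, Drift diffusion equations with
fractional diffusion and the quasi-geostrophic equation, \emph{Ann. of
Math.} 171 (2010), 1903--1930.
\bibitem{CKL} X. Cheng, H. Kwon and D. Li, Non-uniqueness of steady-state
weak solutions to the surface quasi-geostrophic equations,
arXiv:2007.09591.
\bibitem{CW} P. Constantin and J. Wu, Regularity of H\"older continuous
solutions of the supercritical quasi-geostrophic equation, \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 1103--1110.
\bibitem{DP} M. Dai and Q. Peng, Non-unique stationary solutions of forced
SQG, arXiv:2302.03283.
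\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, The obstacle problem for
the fractional Laplacian with critical drift, arXiv:1610.04200.
\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential
Equations}, 2nd ed., Amer. Math. Soc., 2011.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to
Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness
for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent.
Math.} 167 (2007), 445--453.
\bibitem{K} D. Kriventsov, Regularity for a local-nonlocal transmission
problem, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1103--1195. Numbering
refers to arXiv:1404.1363.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math.
Soc., 1968.
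\bibitem{Li} G. M. Lieberman, \emph{Oblique Derivative Problems for
Elliptic Equations}, World Scientific, 2013.
\bibitem{L} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{M} H. Matano, Asymptotic behavior and stability of solutions of
semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15
(1979), 401--454.
\bibitem{NNSW} Q.-H. Nguyen, S. Nowak, Y. Sire and M. Weidner, Potential
theory for nonlocal drift-diffusion equations, arXiv:2311.15416.
\bibitem{S} L. Silvestre, H\"older estimates for solutions of
integro-differential equations like the fractional Laplace, \emph{Indiana
Univ. Math. J.} 55 (2006), 1155--1174.
\bibitem{T} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{Y} V. I. Yudovich, Example of the generation of a secondary
stationary or periodic flow when there is loss of stability of the laminar
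flow of a viscous incompressible fluid, \emph{J. Appl. Math. Mech.} 29
(1965).
\bibitem{Z} Y. Zhou, Fractional Sobolev extension and imbedding,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 959--979.
\end{thebibliography}

\end{document}
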